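\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newcommand{\Ord}{{\sf Ord}}
\newcommand{\gl}{{\sf GL}}
\newcommand{\zfc}{{\rm ZFC}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathfrak X}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Strong Completeness of Provability Logic:\\
the Optimal Number of Variables for Icard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera and Fern\'andez-Duque proved that $\gl$, with countably many variables, is strongly complete for the generalized Icard space $\X_{+\lambda}$ whenever $\lambda>0$ and $\X$ is a scattered space of rank greater than $e^\lambda\omega$. We prove in $\zfc$ that their theorem holds for $\kappa$ variables if, and only if, $\kappa\leq\aleph_1$.

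More precisely, we find three conditions on $\kappa$, $\lambda$ and $\Theta$ that are necessary for strong completeness with respect to the ordinal space $(\Theta,\I_\lambda)$. They are sufficient when $\kappa\leq\aleph_1$ or $\kappa<\mathfrak p$. It is consistent with an arbitrarily large continuum that they are always sufficient.

Finally, we refine the interval topology to an explicit topology on the ordinals for which, whatever the cardinal $\kappa$, the logic with $\kappa$ variables is strongly complete on every ordinal greater than $\kappa\cdot\omega^\omega$.
\end{abstract}

\section{Introduction}

Provability logic grew out of G\"odel's observation that the provability predicate of an arithmetical theory behaves like a modal operator. Its basic system is $\gl$, the least normal modal logic containing L\"ob's axiom
\[\Box(\Box\varphi\to\varphi)\to\Box\varphi .\]
For an infinite cardinal $\kappa$, we write $\mathcal L_\kappa$ for the modal language with $\kappa$ propositional variables and $\gl_\kappa$ for this logic over $\mathcal L_\kappa$.

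K.~Segerberg \cite{Seg} showed that $\gl$ is the logic of finite trees. L.~Esakia \cite{Esa} showed that it is the logic of scattered spaces, with $\Diamond$ read as the derived set operator. By a theorem of M.~Abashidze \cite{Aba} and A.~Blass \cite{Bla}, the ordinal $\omega^\omega$ with its interval topology already suffices. J.~P.~Aguilera and D.~Fern\'andez-Duque \cite{AF} associated to every scattered space $\X$ a sequence of refinements $\X_{+\lambda}$, which include the Icard topologies $\I_\lambda$ on ordinals; $\I_1$ is the interval topology. Their main theorem is the case $\kappa=\aleph_0$ of the following statement:
\begin{quote}
${\rm SC}(\kappa)$: for every $\lambda>0$ and every scattered space $\X$ of rank greater than $e^\lambda\omega$, the logic $\gl_\kappa$ is strongly complete for $\X_{+\lambda}$.
\end{quote}
They asked whether there are natural spaces for which $\gl_\kappa$ is strongly complete when $\kappa$ is uncountable.

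Two recent articles address this question. M.~Golshani, G.~Stepanov and R.~Zoghifard \cite{GSZ} proved that strong completeness for $\I_\lambda$ fails when $\kappa>2^{|\lambda|+\aleph_0}$, and that $\gl_\kappa$ is strongly complete for a class of spaces called $\kappa$-bouquets. Golshani and Zoghifard \cite{GZ} then studied the interval topology. They proved that $\gl_\kappa$ is strongly complete for $(\omega^\omega+1,\I_1)$ if $\kappa=\aleph_1$ or if $\kappa$ is below the pseudo-intersection number $\mathfrak p$. They also showed that failure at $\aleph_2<\cont=2^{\aleph_0}$ is consistent. Their positive results transfer to successor $\lambda$ by means of $d$-maps, but the $d$-maps needed for such a transfer do not exist when $\lambda$ has uncountable cofinality \cite[\S6]{AF}.

Our goal is to determine the exact range of the theorem of \cite{AF}. In view of the results on $\I_1$, one might expect the answer to depend on the model of set theory. It does not:
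\begin{center}
\emph{${\rm SC}(\kappa)$ holds if, and only if, $\kappa\leq\aleph_1$}
\end{center}
(Theorem \ref{optimal}). This follows from a finer result, Theorem \ref{main}. If $\gl_\kappa$ is strongly complete for $(\Theta,\I_\lambda)$, then
\[\Theta>e^\lambda\omega,\qquad \kappa\leq\cont,\qquad\text{and}\qquad
\Theta\geq\kappa^{e^\lambda\omega}\ \text{ in case }\cf\lambda>\omega,\]
where the power is an ordinal power. The second condition removes the dependence on $\lambda$ from the bound of \cite{GSZ}, while the third has no counterpart for the interval topology. The three conditions are also sufficient if $\kappa\leq\aleph_1$ or $\kappa<\mathfrak p$. For the remaining cardinals $\kappa\le\cont$ we show that both extremes are consistent: the conditions may always be sufficient, or never. The positive half rests on a new construction of $d$-maps, which uses a partition property of Icard spaces and does not assume the completeness theorem of \cite{AF}.

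Languages larger than the continuum thus call for a different topology on the ordinals. The problem of finding a single space for them is recorded as open in \cite{GZ}. Since a topological sum of enough bouquets would do, the point is to find an explicit one. Theorem \ref{single} gives one topology, defined from Cantor normal forms, that serves all languages.

\subsection*{Outline} Sections \ref{SecOrd} and \ref{SecTop} collect the background on ordinals and on topological semantics. Section \ref{SecLim} studies when a consistent set is the limit of a sequence of finite models. Section \ref{SecIc} describes the local structure of Icard spaces, and Section \ref{SecMain} contains the main results. Section \ref{SecH} treats arbitrary languages, and Section \ref{SecEnd} discusses what remains open.

\section{Ordinal numbers}\label{SecOrd}

From now on, sums, products and powers are those of ordinal arithmetic. Successor ordinals have cofinality $1$, and ``almost all'' means ``all but finitely many''. For set-theoretic background, see \cite{Jech}.

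Put $e\xi=-1+\omega^\xi$, $\ell0=0$ and $\ell(\alpha+\omega^\beta)=\beta$. The \emph{hyperexponentials} $e^\xi$ and \emph{hyperlogarithms} $\ell^\xi$ are transfinite iterates of these functions, due to Fern\'andez-Duque and J.~Joosten. We use only the following properties (see \cite{FJ} and \cite[\S2]{AF}).

\begin{lemma}\label{hyper}\
\begin{enumerate}[(i)]
\item $e^0$ and $\ell^0$ are the identity, $e^1=e$, $\ell^1=\ell$, $e^{\xi+\zeta}=e^\xi e^\zeta$ and $\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$. Each $e^\xi$ is normal, and $e^\xi0=0$.
\item If $\lambda=\omega^\beta$ with $\beta>0$, then $e^\lambda(\theta+1)=\sup_{\xi<\lambda}e^\xi(e^\lambda\theta+1)$.
\item For fixed $z$, the value $\ell^\xi z$ is non-increasing in $\xi$.
\item $\ell^\xi e^\xi\theta=\theta$, and $z<e^\xi\theta$ implies $\ell^\xi z<\theta$.
\item If $\lambda=\alpha+\omega^\beta$ with $\beta>0$, and $z$ is any ordinal, then $\ell^\zeta z=e^{\omega^\beta}\ell^\lambda z$ for all large enough $\zeta<\lambda$.
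\end{enumerate}
\end{lemma}

By (i), $\ell^\xi z$ depends only on $\ell z$ when $\xi>0$, and $\ell^\lambda\ell^2=\ell^\lambda$ when $\lambda$ is infinite. We record some further consequences.

\begin{lemma}\label{arith}\
\begin{enumerate}[(i)]
\item If $\lambda,\theta>0$, then $e^\lambda\theta$ is an infinite power of $\omega$ and $e^\lambda\theta\geq\lambda$. If moreover $\lambda$ is infinite, $e^\lambda\theta$ is an epsilon number.
\item If $\lambda=\omega^\beta$ with $\beta>0$, then $\cf e^\lambda(\theta+1)=\cf\lambda$.
\item If $\lambda,\theta<\omega_2$, then $e^\lambda\theta<\omega_2$.
\item If $\lambda$ is infinite, $\theta>0$ and $\kappa$ is an infinite cardinal, then $\kappa^{e^\lambda\theta}=e^2(\kappa+e^\lambda\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $e^\lambda=e\,e^{-1+\lambda}$, and $-1+\lambda=\lambda$ for infinite $\lambda$. Also $e^{\zeta+\delta}1=e^\zeta e^\delta1>e^\zeta1$ for $\delta>0$, so that $e^\lambda1\geq\lambda$.

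(ii) The terms of the supremum in Lemma \ref{hyper}(ii) are non-decreasing, and each is less than $e^\xi e^\lambda(\theta+1)=e^\lambda(\theta+1)$.

(iii) Use induction on $\lambda$, the cases $\lambda\leq1$ being clear. If $\lambda$ is a sum of two smaller ordinals, compose. Otherwise use a subsidiary induction on $\theta$, Lemma \ref{hyper}(ii) and the regularity of $\omega_2$.

(iv) Let $\varepsilon=e^\lambda\theta$. If $\kappa=\omega$, both sides equal $\varepsilon$. Otherwise $\kappa=\omega^\kappa$, so $\kappa^\varepsilon=\omega^{\kappa\cdot\varepsilon}$ and $\kappa\cdot\varepsilon=\omega^{\kappa+\varepsilon}$.
\end{proof}

\section{Topological semantics of provability logic}\label{SecTop}

A \emph{model} is a topological space $\X=(X,\tau)$ together with a valuation $\lb\cdot\rb$ that respects the Boolean connectives and satisfies $\lb\Diamond\varphi\rb=d\lb\varphi\rb$. Here $dA$ is the set of limit points of $A$. Neighborhoods need not be open. A space is \emph{scattered} if it has no nonempty subspace without isolated points, and $\gl$ is sound for such spaces.

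\begin{defi}[Strong completeness]
$\gl_\kappa$ is \emph{strongly complete} for $\X$ if every $\gl$-consistent subset of $\mathcal L_\kappa$ is true at some point of some model based on $\X$.
\end{defi}

The \emph{rank} $\rho x$ of a point of a scattered space is its Cantor--Bendixson rank, and the rank of the space is $\sup_x(\rho x+1)$. Thus $\Diamond^n\top$ holds exactly at the points of rank at least $n$. A \emph{$d$-map} is a continuous open map with discrete fibers. The \emph{left topology} $\I_0$ on an ordinal consists of its initial segments. The following facts are standard (see \cite{BG} and \cite[\S3]{AF}).

\begin{lemma}\label{basic}
Let $\X$ be a scattered space of rank $\Theta$.
\begin{enumerate}[(i)]
\item $\rho$ is a $d$-map of $\X$ onto $(\Theta,\I_0)$. Hence the sets $\{y:\rho y<\theta\}$ are open, every neighborhood of $x$ contains points of all ranks $\leq\rho x$, and in some neighborhood of $x$ all other points have smaller rank.
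\item A $d$-map $f$ between scattered spaces preserves ranks. If a valuation is pulled back along $f$, then $x$ and $f(x)$ satisfy the same formulae.
\end{enumerate}
\end{lemma}

Inclusions of open subspaces are $d$-maps. So are compositions of $d$-maps, and unions of $d$-maps defined on pairwise disjoint open sets.

\begin{lemma}\label{pullback}
Let $(X,\tau)$ be scattered of rank $\Theta$, with rank function $\rho$, and let $\sigma\supseteq\I_0$ be a topology on $\Theta$. Let $\tau^\sigma$ be generated by $\tau$ and the sets $\rho^{-1}V$ for $V\in\sigma$. If $\gl_\kappa$ is strongly complete for $(\Theta,\sigma)$, then it is strongly complete for $(X,\tau^\sigma)$.
\end{lemma}

\begin{proof}
Since $\rho[U\cap\rho^{-1}V]=\rho[U]\cap V$, the map $\rho\colon(X,\tau^\sigma)\to(\Theta,\sigma)$ is open. It is also continuous and onto, and has discrete fibers. Apply Lemma \ref{basic}(ii).
\end{proof}

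By a \emph{forest} we mean a nonempty strict partial order in which the predecessors of each node form a chain and the sizes of chains have a finite bound. It carries the topology of upward closed sets, which yields its Kripke semantics. Its \emph{height} is the largest rank of a node. A \emph{tree} is a forest with a least node, the \emph{root}. If $S$ is a forest, $S_t$ is the tree consisting of $t$ and the nodes above it. If $T$ is a tree of positive height, $T^-$ is the forest obtained by deleting the root. A model on a tree is a \emph{tree model of} $\Gamma$ if $\Gamma$ holds at the root. Every finite consistent set has a finite tree model \cite{Seg}.

As in \cite{AF}, the \emph{characteristic} of a maximal consistent set $\Gamma$ is $\sup\{n:\Diamond^n\top\in\Gamma\}\leq\omega$.

\begin{lemma}\label{kripke}
A maximal consistent $\Gamma\subseteq\mathcal L_\kappa$ of finite characteristic $h$ has a tree model of height $h$ and size at most $\kappa$.
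\end{lemma}

\begin{proof}
Since $\Diamond^h\top\wedge\Box^{h+1}\bot\in\Gamma$, each finite subset of $\Gamma$ has a tree model of height $h$. Such trees form an elementary class. Apply the compactness and L\"owenheim--Skolem theorems to the first-order translation of $\Gamma$.
\end{proof}

\begin{lemma}\label{root}
Let $\Gamma$ be maximal consistent and let $x$ be a point of a model based on a Hausdorff space. Suppose that $\varphi$ holds throughout some punctured neighborhood of $x$ whenever $\Box\varphi\in\Gamma$, and somewhere in every punctured neighborhood of $x$ whenever $\Diamond\varphi\in\Gamma$. Then $\Gamma$ is satisfiable at $x$.
\end{lemma}

\begin{proof}
Make a variable true at $x$ just when it belongs to $\Gamma$. This does not affect truth on the open set $X\setminus\{x\}$. By induction on formulae, $x$ now satisfies exactly the members of $\Gamma$; the modal step is the hypothesis.
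\end{proof}

\section{Limits of finite models}\label{SecLim}

\begin{defi}[Approximable cardinal]
A set $\Gamma$ is a \emph{limit} of the tree models $(T_n)_{n<\omega}$ if each $\varphi\in\Gamma$ holds at the root of $T_n$ for almost all $n$. An infinite cardinal $\kappa$ is \emph{approximable} if every consistent $\Gamma\subseteq\mathcal L_\kappa$ is a limit of finite tree models.
\end{defi}

Infinite cardinals below an approximable one are approximable. It is convenient to pass to first-order logic. A \emph{type} is a set of formulae, in some set of variables $x_i$, that is finitely satisfiable in $(V_\omega,\in)$. It is \emph{complete} if it is maximal among types in those variables. Given functions $f_i\colon\omega\to V_\omega$, a formula \emph{holds at $n$} if the assignment $x_i\mapsto f_i(n)$ satisfies it. The functions \emph{eventually realize} a type if each of its formulae holds at almost all $n$.

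\begin{lemma}\label{types}
If every type in $\kappa$ variables is eventually realized, then $\kappa$ is approximable.
\end{lemma}

\begin{proof}
Take a variable $t$, and a variable $x_p$ for each propositional variable $p$. For a modal formula $\varphi$, let $\varphi^*$ say that $t$ is a finite tree whose root satisfies $\varphi$ when each $p$ in $\varphi$ is true at the nodes belonging to $x_p$. If $\Gamma$ is consistent, then $\{\varphi^*:\varphi\in\Gamma\}$ is a type. Functions that eventually realize it provide the required models.
\end{proof}

The next proposition is essentially contained in \cite[\S\S4--5]{GZ}. The argument for $\aleph_1$ is the classical one for reduced powers; compare \cite{KS}. We include a proof of the form we need.

\begin{prop}\label{small}
If $\kappa\leq\aleph_1$ or $\kappa<\mathfrak p$, then $\kappa$ is approximable.
\end{prop}

\begin{proof}
Let $p$ be a complete type in $(x_\alpha)_{\alpha<\kappa}$, and let $p\rest\alpha$ be its restriction to the variables with index below $\alpha$.

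Suppose $\kappa\leq\aleph_1$, and that $(f_\beta)_{\beta<\alpha}$ eventually realizes $p\rest\alpha$. Enumerate $p\rest(\alpha+1)$ as $(\phi_i)_{i<\omega}$. Choose $f_\alpha(n)$ so that $\bigwedge_{i<k}\phi_i$ holds at $n$ for the largest possible $k\leq n$. Each formula $\exists x_\alpha\bigwedge_{i<k}\phi_i$ belongs to $p\rest\alpha$, so $(f_\beta)_{\beta\leq\alpha}$ eventually realizes $p\rest(\alpha+1)$. Nothing needs to be done at limit stages.

Suppose $\kappa<\mathfrak p$. As $\kappa\leq\cont$, the product of $\kappa$ copies of the discrete space $V_\omega$ has a countable dense set $D$. Any finitely many of the sets $\{(a,i)\in D\times\omega: a\text{ satisfies }\phi\}$, for $\phi\in p$, have infinite intersection. Enumerate an infinite pseudo-intersection without repetitions as $(a_n,i_n)_{n<\omega}$, and put $f_\alpha(n)=a_n(\alpha)$.
\end{proof}

The continuum itself can be approximable, however large it is. We adapt the method of R.~Laver \cite{Lav} for linear orders, which was applied to Boolean algebras by J.~Baumgartner, R.~Frankiewicz and P.~Zbierski \cite{BFZ}.

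\begin{theorem}\label{forcing}
Assume {\rm GCH} and let $\theta$ be an uncountable regular cardinal. There is a ccc forcing extension in which $\cont=\theta$ and $\cont$ is approximable.
\end{theorem}

\begin{proof}
We define a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\theta}$ adding functions $f_\alpha\colon\omega\to V_\omega$. We maintain that $\mathbb P_\alpha$ forces $(f_\beta)_{\beta<\alpha}$ to eventually realize a complete type $p_\alpha$ in $(x_\beta)_{\beta<\alpha}$. Here $p_0$ is the theory of $V_\omega$, and we take unions at limits.

In the extension by $\mathbb P_\alpha$, let $q_\alpha\supseteq p_\alpha$ be a complete type in $(x_\beta)_{\beta\leq\alpha}$, to be specified later. The conditions of $\mathbb Q_\alpha$ are the pairs $(s,\Phi)$ such that the \emph{stem} $s$ is a finite sequence from $V_\omega$, the set $\Phi\subseteq q_\alpha$ is finite, and $\exists x_\alpha\bigwedge\Phi$ holds at every $n\geq|s|$. Put $(s',\Phi')\leq(s,\Phi)$ if $s'\supseteq s$, $\Phi'\supseteq\Phi$, and $\bigwedge\Phi$ holds at $n$ with $x_\alpha\mapsto s'(n)$ whenever $|s|\leq n<|s'|$. Let $f_\alpha$ be the union of the generic stems.

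Stems can be lengthened at will. If $\phi\in q_\alpha$, then $\exists x_\alpha(\phi\wedge\bigwedge\Phi)\in p_\alpha$, so $\phi$ can be added to $\Phi$ once the stem is long enough. Hence $(f_\beta)_{\beta\leq\alpha}$ eventually realizes $p_{\alpha+1}:=q_\alpha$.

\smallskip\noindent{\sc The chain condition.} Call a condition $r$ with support $u$ \emph{plain of length $n$} if, for each $\beta\in u$, $r(\beta)$ is the canonical name of a pair $(s_\beta,\Phi_\beta)$, where $|s_\beta|=n$ and the free variables of $\Phi_\beta$ have indices in $u$. We prove three claims.

(a) \emph{Given $r\in\mathbb P_\alpha$, a finite $v\subseteq\alpha$ and $m<\omega$, some plain extension of $r$ has length at least $m$ and support containing $v$.} We use induction on $\alpha$. Only the case $\alpha=\beta+1$ needs an argument. Extend $r\rest\beta$ so as to decide $r(\beta)=(s,\Phi)$. Extend it further to a plain $r'$ of length $n\geq m,|s|$ whose support contains $v\cap\beta$ and the indices below $\beta$ of the free variables of $\Phi$. Now $r'$ decides the relevant values $f_\gamma(i)$ for $i<n$. So we may choose, in the ground model, witnesses to $\exists x_\beta\bigwedge\Phi$ at each $i\in[|s|,n)$. They extend $s$ to a stem $s'$ of length $n$, and we append $(s',\Phi)$ to $r'$.

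(b) \emph{Let $r\in\mathbb P_\alpha$ be plain of length $n$ with support $u$. Suppose that the free variables of $\psi$ have indices in $u$ and that $r\Vdash\psi\in p_\alpha$. Then some plain extension of $r$, with the same support and stems, forces $\psi$ to hold at all $m\geq n$.} We use induction on $|u|$. If $u$ is empty, $\psi$ is a true sentence. Otherwise let $\beta=\max u$. Since $q_\beta$ has a $\mathbb P_\beta$-name, $r\rest\beta$ forces $\psi\in q_\beta$, and hence also $\exists x_\beta(\psi\wedge\bigwedge\Phi_\beta)\in p_\beta$. Apply the induction hypothesis to $r\rest\beta$ and this formula, and append $(s_\beta,\Phi_\beta\cup\{\psi\})$.

(c) \emph{Let $r_0,r_1$ be plain of the same length, with supports $u_0,u_1$ and with equal stems on $u_0\cap u_1$. Then they have a plain common extension with support $u_0\cup u_1$ and the same stems.} We use induction on $|u_0\cup u_1|$, the empty case being trivial. Let $\beta=\max(u_0\cup u_1)$, and let $r$ be such an extension of $r_0\rest\beta$ and $r_1\rest\beta$. Let $\Phi$ be the union of the (one or two) sets of formulae at $\beta$. Then $r$ forces $\Phi\subseteq q_\beta$, and so it forces $\exists x_\beta\bigwedge\Phi\in p_\beta$. Apply (b) to this formula, and append $(s_\beta,\Phi)$.

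There are only countably many stems. So (a), (c) and the $\Delta$-system lemma show that $\mathbb P_\theta$ is ccc, however the $q_\alpha$ are chosen. By (a) it has a dense subset of size $\theta$, and therefore it forces $\cont\leq\theta$.

\smallskip\noindent{\sc The choice of types.} Consider sets $q(x)$ of formulae in a new variable $x$ and fewer than $\theta$ of the $x_\beta$. Each such set in the final model lies in an intermediate model, and by GCH there are only $\theta$ nice names for them. The usual bookkeeping presents each of them at cofinally many stages $\gamma$. At such a stage we choose $q_\gamma\supseteq p_\gamma\cup q(x_\gamma)$ if this union is a type, and an arbitrary $q_\gamma\supseteq p_\gamma$ otherwise.

In the final model, let $p$ be a complete type in $(y_i)_{i<\theta}$. We choose increasing indices $\alpha_i$ so that the substitution $y_i\mapsto x_{\alpha_i}$ sends $p$ into $p_\theta$. Given $\alpha_j$ for $j<i$, obtain $q(x)$ from $p\rest(i+1)$ by substituting $x_{\alpha_j}$ for $y_j$ and $x$ for $y_i$. This set is closed under conjunction, and $\exists x\,\phi\in p_\theta$ for every $\phi\in q(x)$. Hence $p_\theta\cup q(x)$ is a type, and the bookkeeping supplies $\alpha_i$. Now $(f_{\alpha_i})_{i<\theta}$ eventually realizes $p$.

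By Lemma \ref{types}, $\theta$ is approximable. Realizing the type $\{y_i\neq y_j:i<j<\theta\}$ shows that $\cont\geq\theta$.
\end{proof}

\section{Generalized Icard spaces}\label{SecIc}

\begin{defi}[Icard topologies, \cite{AF}]
For $\lambda>0$, the topology $\I_\lambda$ on an ordinal $\Theta$ is generated by the sets
\[\{z<\Theta:\alpha<\ell^\xi z\leq\beta\},\qquad \xi<\lambda,\quad -1\leq\alpha<\beta.\]
We write $\Theta_\lambda=(\Theta,\I_\lambda)$. If $\X=(X,\tau)$ is scattered, then $\X_{+\lambda}=(X,\tau^{\I_\lambda})$, in the notation of Lemma \ref{pullback}.
\end{defi}

The rank function of $\Theta_\lambda$ is $\ell^\lambda$ (see \cite{FD} and \cite[\S5]{AF}). We call a finite intersection of generating sets a \emph{box}. Boxes are clopen, and $\Theta_\lambda$ is Hausdorff for $\lambda>0$. We shall use the following evident property:
\begin{equation}\label{convex}
\text{if a box contains $w$ and $z$, it contains each $w'\in[w,z]$ with $\ell w'=\ell w$.}
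\end{equation}
Unless otherwise stated, in this section and the next $\lambda$ is nonzero, topological notions refer to $\Theta_\lambda$, and
\[\mu=\max(\cf\lambda,\aleph_0).\]

We first extend to all points a description of neighborhoods given in \cite[\S5]{AF} for points of the form $e^\lambda\theta$.

\begin{lemma}\label{base}
Let $z$ have positive rank, and let $y$ be the eventual value of $(\ell^\xi z)_{\xi<\lambda}$. There are a box $W$ and $\xi_*<\lambda$ such that the boxes
\[W(\xi,\eta)=\{w\in W:\ell^\xi w>\eta\},\qquad \xi_*\leq\xi<\lambda,\quad\eta<y,\]
form a neighborhood base at $z$. They decrease as $\xi$ and $\eta$ increase.
\end{lemma}

\begin{proof}
By Lemma \ref{hyper}(iii) there are $0=\xi_0<\dots<\xi_m<\xi_{m+1}=\lambda$ such that $\ell^\xi z$ has a constant value $y_j$ on $[\xi_j,\xi_{j+1})$. Each $y_j$ is a limit ordinal, since $\ell y_j\geq\ell^\lambda z>0$. Put $\xi_*=\xi_m$.

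The box $W$ is given by the conditions $\ell^{\xi_j}w\leq y_j$ for $j\leq m$, together with at most one further condition for each $j<m$. If $\xi_{j+1}=\zeta+1$, write $y_j=c+\omega^{y_{j+1}}$, require $\ell^\zeta w>c$, and put $g_j(u)=c+\omega^u$. If $\xi_{j+1}=\alpha+\omega^\beta$ with $\beta>0$, require nothing more, and put $g_j=e^{\omega^\beta}$. Then $z\in W$. In both cases $g_j$ is normal, $g_j(y_{j+1})=y_j$, and
\[\ell^\xi w\geq g_j(\ell^{\xi_{j+1}}w)\qquad\text{for all $w\in W$ and $\xi<\xi_{j+1}$.}\]
In the first case this holds because $u>c$ implies $u\geq c+\omega^{\ell u}$. In the second it follows from Lemma \ref{hyper}(iii) and (v).

Every $w\in W$ satisfies $\ell^\xi w\leq\ell^\xi z$ for all $\xi<\lambda$, so only lower bounds need attention. Let $j<m$, $\xi\in[\xi_j,\xi_{j+1})$ and $\eta<y_j$. By normality, $g_j(\eta')>\eta$ for some $\eta'<y_{j+1}$. Within $W$, the condition $\ell^\xi w>\eta$ then follows from $\ell^{\xi_{j+1}}w>\eta'$. Iterating, we see that every generating set containing $z$ contains one of the displayed boxes. These decrease in both arguments by Lemma \ref{hyper}(iii), so they form a base.
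\end{proof}

\begin{defi}[Tame point]
A point of a topological space is \emph{tame} if its neighborhood filter is the union of an increasing $\omega$-sequence of filters, each closed under countable intersections.
\end{defi}

\begin{cor}\label{local}\
\begin{enumerate}[(i)]
\item A point of successor rank, or of rank $\omega$, has a neighborhood base consisting of at most $\mu$ boxes.
\item If $\cf\lambda>\omega$ and $z$ has successor rank, then countable intersections of neighborhoods of $z$ are neighborhoods of $z$.
\item Every point of $\Theta_\lambda$ is tame.
\end{enumerate}
\end{cor}

\begin{proof}
Isolated points are tame. Let $z$ have rank $\theta>0$, and let $y$ be as in Lemma \ref{base}. If $\lambda$ is a successor, then $y$ has the form $c+\omega^\theta$. If $\lambda=\alpha+\omega^\beta$ with $\beta>0$, then $y=e^{\omega^\beta}\theta$. Hence $\cf y=\mu$ if $\theta$ is a successor, by Lemma \ref{arith}(ii), and $\cf y=\omega$ if $\theta=\omega$. This gives (i) and (ii).

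For (iii), consider the ranges $[\xi_*,\lambda)$ and $y$ of the two parameters. In each range of cofinality at most $\omega$, fix a non-decreasing cofinal $\omega$-sequence. Let $\mathcal F_n$ be generated by those $W(\xi,\eta)$ in which each such parameter is the $n$th term of its sequence. Any remaining parameter has a range of uncountable cofinality, so $\mathcal F_n$ is closed under countable intersections. The $\mathcal F_n$ increase, and their union is the neighborhood filter.
\end{proof}

The next lemma allows us to treat the points of a given rank independently of one another. The observation that the ordinal $\gamma(z)$ in its proof is not a limit is close to one made in \cite[\S2]{Agu}.

\begin{lemma}[Partition lemma]\label{partition}
For all ordinals $\lambda\geq0$ and $\theta$, the set $O^\lambda_\theta=\{z<\Theta:\ell^\lambda z\leq\theta\}$ can be partitioned into $\I_\lambda$-open sets, each containing at most one $z$ with $\ell^\lambda z=\theta$.
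\end{lemma}

\begin{proof}
We use induction on $\lambda$, for all $\theta$ at once. If $\lambda=0$, one piece suffices. If $\lambda>0$, it is enough to partition $O^\lambda_\theta$ into $\I_\lambda$-open sets $P$ with the following property: for some $\gamma<\lambda$ and some $a$, we have $P\subseteq O^\gamma_a$, and $\ell^\gamma z=a$ for all $z\in P$ with $\ell^\lambda z=\theta$. Indeed, we may then intersect $P$ with the partition of $O^\gamma_a$ given by the induction hypothesis.

Suppose $\lambda=\gamma+1$. The ordinals $u$ with $\ell u\leq\theta$ are partitioned into $\{0\}$ and the intervals $(\omega^\theta\cdot\delta,\omega^\theta\cdot(\delta+1)]$. In each of these sets, only the largest element $a$ can satisfy $\ell a=\theta$. Their preimages under $\ell^\gamma$ are as required.

Suppose $\lambda=\alpha+\omega^\beta$ with $\beta>0$, and put $a=e^{\omega^\beta}\theta$. For $\gamma\in[\alpha,\lambda)$ we have $\ell^\lambda=\ell^{\omega^\beta}\ell^\gamma$. So, by Lemma \ref{hyper}(iv), $\ell^\gamma z\leq a$ implies $\ell^\lambda z\leq\theta$, with equality only if $\ell^\gamma z=a$. Conversely, if $z\in O^\lambda_\theta$, then Lemma \ref{hyper}(v) gives a least $\gamma(z)\in[\alpha,\lambda)$ with $\ell^{\gamma(z)}z\leq a$.

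Assume that $\gamma(z)$ is a limit above $\alpha$. Then $\gamma(z)=\gamma'+\omega^\delta$ with $\gamma'\geq\alpha$ and $0<\delta<\beta$. For large $\zeta<\gamma(z)$ we get
\[\ell^\zeta z=e^{\omega^\delta}\ell^{\gamma(z)}z\leq e^{\omega^\delta}a=a,\]
contradicting minimality. Hence $O^\lambda_\theta$ is partitioned into the set $\{z:\ell^\alpha z\leq a\}$ and the sets $\{z:\ell^{\gamma+1}z\leq a<\ell^\gamma z\}$ for $\gamma\in[\alpha,\lambda)$. These are as required.
\end{proof}

We also need to know how much room there is near a point of finite rank.

\begin{defi}[Rich set]
Let $\nu$ be an infinite cardinal. An open set $Y$ is \emph{$\nu$-rich} if, whenever $z\in Y$ has finite rank $k+1$, the point $z$ has a neighborhood base of size at most $\nu$ and each neighborhood of $z$ contains at least $\nu$ points of rank $k$.
\end{defi}

Open subsets of $\nu$-rich sets are $\nu$-rich.

\begin{lemma}\label{rich}
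The space $\Theta_\lambda$ is $\mu$-rich. If $\cf\lambda>\omega$ and $\kappa$ is an infinite cardinal, then $\{z<\Theta:\ell^2z>\kappa\}$ is $\max(\kappa,\mu)$-rich.
\end{lemma}

\begin{proof}
The bases are given by Corollary \ref{local}(i). Let $z$ have rank $k+1$. Since the space is Hausdorff, each neighborhood of $z$ contains infinitely many points of rank $k$. This settles the case $\mu=\aleph_0$.

If $\cf\lambda>\omega$, then $\ell^\lambda\ell^2z=k+1$, and so $\ell^2z\geq e^\lambda1\geq\lambda\geq\mu$. It therefore suffices to find $\nu$ points of rank $k$ in a given box $U\ni z$, assuming that $\nu$ is an uncountable cardinal with $\nu\leq\ell^2z$.

Write $z=c+\omega^y$. We may assume $U\subseteq(c,z]$. Choose $w\in U$ of rank $k$. Then $\ell w<y$, and $\ell w+\nu\leq y$ because $\ell y\geq\nu$. Thus $\omega^{\ell w}\cdot\nu=\omega^{\ell w+\nu}\leq\omega^y$. It follows that the ordinals $w_\delta=w+\omega^{\ell w}\cdot(\delta+1)$, for $\delta<\nu$, lie between $w$ and $z$. As $\ell w_\delta=\ell w$, they have rank $k$, and they belong to $U$ by \eqref{convex}.
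\end{proof}

\section{Completeness for generalized Icard spaces}\label{SecMain}

All our $d$-maps come from the following lemma. The family $\mathcal U$ in it may be finite, or even empty.

\begin{lemma}\label{dmap}
Let $k<\omega$, and let $Q$ be a $\nu$-rich open set whose points have rank at most $k$. Let $S$ be a forest of height $k$ with $|S|\leq\nu$. Let $\mathcal U$ be a family of open sets, each containing at least $|\mathcal U\times S|$ points of $Q$ of rank $k$. Then there is a $d$-map $f\colon Q\to S$ such that $f[U\cap Q]=S$ for all $U\in\mathcal U$.
\end{lemma}

\begin{proof}
We use induction on $k$. We first show:
\begin{itemize}
\item[$(*)$] If $j\leq k$, $P\subseteq Q$ is open with all ranks at most $j$, and $T$ is a tree of height $j$ and size at most $\nu$, then there is a $d$-map $P\to T$.
\end{itemize}
For $j=0$, take the constant map. Let $j>0$. By Lemma \ref{partition}, we may assume that $P$ has at most one point of rank $j$. If it has none, the induction hypothesis gives a $d$-map from $P$ into the open subspace $T^-$. Otherwise let $z$ be that point, and let $\mathcal B$ be a base at $z$ of at most $\nu$ open subsets of $P$. By richness, the induction hypothesis applies to $P\setminus\{z\}$, $T^-$ and $\mathcal B$. Extend the resulting map by sending $z$ to the root. The extension is continuous, because the only open set containing the root is $T$. It is open, because each neighborhood of $z$ is mapped onto $T$. Its fibers are discrete. This proves $(*)$.

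Now use Lemma \ref{partition} to partition $Q$ into open cells, each with at most one point of rank $k$. Well-order $\mathcal U\times S$ in order type $|\mathcal U\times S|$. By recursion, assign to the pairs $(U,t)$ distinct cells $P_{U,t}$ such that $U\cap P_{U,t}$ contains a point of rank $k$. This is possible because fewer than $|\mathcal U\times S|$ cells have been used at any stage.

The open set $U\cap P_{U,t}$ then contains a point $w$ of rank $\rho t$. Choose a clopen set $C_{U,t}\subseteq U\cap P_{U,t}$ that contains $w$ and has no point of larger rank. By $(*)$, there is a $d$-map $C_{U,t}\to S_t$. It sends $w$ to $t$, since it preserves ranks.

The set $Q\setminus\bigcup_{U,t}C_{U,t}$ is open, as at most one clopen set has been removed from each cell. By $(*)$, it has a $d$-map into $S_{t_0}$, where $t_0$ is any node of rank $k$. The union of all these maps is as required.
\end{proof}

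The next lemma takes the place of the $\omega$-bouquets of \cite{AF}.

\begin{lemma}\label{glue}
Let a maximal consistent set $\Gamma$ be a limit of tree models $T_n$ of positive height. Let $x<\Theta$, let $Q_n\subseteq\Theta\setminus\{x\}$ be pairwise disjoint open sets, and let $f_n\colon Q_n\to T_n^-$ be $d$-maps. Suppose that
\begin{enumerate}[(a)]
\item $\{x\}\cup\bigcup_{n\geq m}Q_n$ is a neighborhood of $x$ for every $m$, and
\item for each neighborhood $U$ of $x$, we have $f_n[U\cap Q_n]=T_n^-$ for almost all $n$.
\end{enumerate}
Then $\Gamma$ is satisfiable at $x$.
\end{lemma}

\begin{proof}
Pull the valuation of $T_n$ back to $Q_n$, and extend it arbitrarily to the rest of $\Theta$. If $\Box\varphi\in\Gamma$, then $\varphi$ holds throughout almost every $T_n^-$, hence throughout almost every $Q_n$. If $\Diamond\varphi\in\Gamma$, then $\varphi$ holds somewhere in almost every $T_n^-$. By (a) and (b), Lemma \ref{root} applies.
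\end{proof}

In the next two subsections we fix a maximal consistent $\Gamma\subseteq\mathcal L_\kappa$. If its characteristic is $0$, it is satisfiable at any isolated point.

\subsection{Finite characteristic}

Here the argument depends on the cofinality of $\lambda$.

\begin{lemma}\label{fincount}
Let $\Gamma$ have characteristic $k+1<\omega$. If $\cf\lambda\leq\omega$, $\kappa$ is approximable and $\Theta>e^\lambda(k+1)$, then $\Gamma$ is satisfiable in $\Theta_\lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a limit of finite tree models $T_n$. Discarding finitely many, we may assume that all have height $k+1$. Put $x=e^\lambda(k+1)$. All points below $x$ have rank at most $k$, and $x$ has a countable base $(U_n)_{n<\omega}$ by Corollary \ref{local}(i).

We define clopen neighborhoods $V_n$ of $x$, starting with $V_0=[0,x]$. Given $V_n$, choose $|T_n^-|$ points of rank $k$ in it, and let $V_{n+1}\subseteq V_n\cap U_n$ avoid these points. Put $Q_n=V_n\setminus V_{n+1}$. Lemmas \ref{rich} and \ref{dmap}, with $\mathcal U=\{Q_n\}$, give a $d$-map of $Q_n$ onto $T_n^-$. The sets $V_m=\{x\}\cup\bigcup_{n\geq m}Q_n$ form a base at $x$, so Lemma \ref{glue} applies.
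\end{proof}

\begin{lemma}\label{finuncount}
Let $\Gamma$ have characteristic $h$, where $0<h<\omega$. If $\cf\lambda>\omega$ and $\Theta>\kappa^{e^\lambda h}$, then $\Gamma$ is satisfiable in $\Theta_\lambda$.
\end{lemma}

\begin{proof}
Let $T$ be the tree model given by Lemma \ref{kripke}. The open set
\[Q=\{z<\Theta:\ell^2z>\kappa\text{ and }\ell^\lambda z\leq h\}\]
is $\max(\kappa,\mu)$-rich, so Lemma \ref{dmap} gives a $d$-map $f\colon Q\to T$. Let $x=\kappa^{e^\lambda h}$. By Lemma \ref{arith}(iv), $\ell^2x=\kappa+e^\lambda h$, and hence $\ell^\lambda x=h$. So $x\in Q$ and $f(x)$ is the root. Pulling back the valuation makes $\Gamma$ true at $x$.
\end{proof}

\subsection{Infinite characteristic}

\begin{lemma}\label{infinite}
Let $\Gamma$ have characteristic $\omega$. If $\kappa$ is approximable and $\Theta>e^\lambda\omega$, then $\Gamma$ is satisfiable in $\Theta_\lambda$.
\end{lemma}

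\begin{proof}
Let $\Gamma$ be a limit of finite tree models $T_n$. Their heights tend to infinity. Passing to a subsequence, we may assume that the heights $k_n$ of the forests $T_n^-$ are positive and strictly increasing. Put $x=e^\lambda\omega$ and $b_n=e^\lambda k_n$. For $\xi<\lambda$, the ordinals $\ell^\xi b_n=e^{-\xi+\lambda}k_n$ increase to $\ell^\xi x$. Hence $b_n$ converges to $x$ in $\Theta_\lambda$.

Fix a base $\mathcal B$ at $x$ of at most $\mu$ boxes. If $\mu=\aleph_0$, write $\mathcal B$ as an increasing union of nonempty finite sets $\mathcal B_n$. Otherwise let $\mathcal B_n=\mathcal B$ for all $n$. Put
\[\nu_n=|\mathcal B_n\times T_n^-|\qquad\text{and}\qquad a_n=b_n\cdot\nu_n.\]
Then $b_n\leq a_n<e^\lambda(k_n+1)\leq b_{n+1}$. The strict inequality follows from Lemma \ref{arith}(i). Indeed, if $\mu=\aleph_0$, then $\nu_n$ is finite and $e^\lambda(k_n+1)$ is a power of $\omega$. Otherwise $\nu_n\leq\lambda\leq b_n$ and $e^\lambda(k_n+1)$ is an epsilon number.

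Let $Q_0=[0,a_0]$ and $Q_{n+1}=(a_n,a_{n+1}]$. These open sets partition $[0,x)$ and satisfy condition (a) of Lemma \ref{glue}. The points of $Q_n$ have rank at most $k_n$.

Let $\mathcal U_n=\{U\in\mathcal B_n:b_n\in U\}$. The ordinals $b_n\cdot(\delta+1)$, for $\delta<\nu_n$, lie in $Q_n$ and have rank $k_n$. By \eqref{convex}, they belong to every $U\in\mathcal U_n$. So Lemmas \ref{rich} and \ref{dmap} give a $d$-map $f_n\colon Q_n\to T_n^-$ with $f_n[U\cap Q_n]=T_n^-$ for all $U\in\mathcal U_n$. Each $U\in\mathcal B$ belongs to almost every $\mathcal U_n$, so condition (b) holds as well.
\end{proof}

\subsection{Two obstructions}

The first obstruction uses the set
\[\Gamma_\kappa=\{\Diamond p_\xi:\xi<\kappa\}\cup\{\Box(p_\xi\to\Diamond p_\eta):\xi<\eta<\kappa\}\]
introduced in \cite{GSZ}. It is consistent, as each of its finite subsets has a model on a finite chain. The argument given in \cite[\S3]{GZ} for the interval topology extends to all tame points. We write $g<^*g'$ if $g(n)<g'(n)$ for almost all $n$.

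\begin{lemma}\label{descending}
If $\Gamma_\kappa$ is satisfiable at a tame point $x$ of a scattered space, then there are functions $g_\xi\colon\omega\to\Ord$, for $\xi<\kappa$, such that $g_\eta<^*g_\xi$ whenever $\xi<\eta$.
\end{lemma}

\begin{proof}
Let the filters $\mathcal F_n$ witness tameness. Put $\xi R_n\eta$ if $\xi<\eta$ and $\{x\}\cup\lb p_\xi\to\Diamond p_\eta\rb\in\mathcal F_n$. Each pair $\xi<\eta$ belongs to almost every $R_n$.

Suppose that $\xi_iR_n\xi_{i+1}$ for all $i<\omega$. Then all the formulae $p_{\xi_i}\to\Diamond p_{\xi_{i+1}}$ hold on a single punctured neighborhood $V$ of $x$. By Lemma \ref{basic}(i), we may take $V$ to be open. The set $V\cap\bigcup_i\lb p_{\xi_i}\rb$ is nonempty and has no isolated point, which is impossible. So $R_n$ is converse well-founded, and we may put $g_\xi(n)=\sup\{g_\eta(n)+1:\xi R_n\eta\}$.
\end{proof}

The following facts are known. The second is a form of a result attributed to S.~Todor\v cevi\'c in \cite[\S2]{GZ}; we prove it by K.~Kunen's method of isomorphic names.

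\begin{lemma}\label{chains}\
\begin{enumerate}[(i)]
\item Given $a_\xi\colon\omega\to\Ord$ for $\xi<\cont^+$, there are $\xi<\eta$ with $a_\xi\leq a_\eta$ pointwise.
\item After adding any number of Cohen reals to a model of {\rm CH}, there is no $<^*$-decreasing $\omega_2$-sequence of functions $\omega\to\Ord$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, color each pair $\xi<\eta$ with some $n$ such that $a_\xi(n)>a_\eta(n)$. The Erd\H os--Rado theorem gives an infinite homogeneous set, and thus an infinite descending sequence of ordinals.

(ii) Suppose that $r$ forces $(\dot g_\xi)_{\xi<\omega_2}$ to be such a sequence. By the ccc, we may write $\dot g_\xi=a_\xi\circ\dot k_\xi$. Here $a_\xi\colon\omega\to\Ord$ is in the ground model, and $\dot k_\xi$ is a nice name for a function $\omega\to\omega$, with a countable support that includes the domain of $r$. By CH, we may thin out the sequence so that the supports form a $\Delta$-system and any two of the names $\dot k_\xi$ are exchanged by a permutation of coordinates fixing the root pointwise.

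By (i) in the ground model, there are $\xi<\eta$ with $a_\xi\leq a_\eta$. Then $r$ forces $a_\xi\circ\dot k_\eta\leq a_\eta\circ\dot k_\eta<^*a_\xi\circ\dot k_\xi$. Applying the permutation, $r$ also forces $a_\xi\circ\dot k_\xi<^*a_\xi\circ\dot k_\eta$, a contradiction.
\end{proof}

The second obstruction concerns sets of finite characteristic. It applies to the cardinals $\kappa\leq\cont$, which are just those left untouched by Lemma \ref{chains}(i).

\begin{lemma}\label{size}
Suppose that $\cf\lambda>\omega$, $\kappa\leq\cont$ and $e^\lambda\omega<\Theta<\kappa^{e^\lambda\omega}$. Then $\gl_\kappa$ is not strongly complete for $\Theta_\lambda$.
\end{lemma}

\begin{proof}
Since $\omega^{e^\lambda\omega}=e^\lambda\omega$, the cardinal $\kappa$ is uncountable. Choose $0<h<\omega$ with $\Theta\leq\kappa^{e^\lambda h}$ and $h\neq\ell^\lambda\kappa$. Choose distinct sets $A_\xi\subseteq\omega$ for $\xi<\kappa$. Let $\Delta$ consist of $\Diamond^h\top\wedge\Box^{h+1}\bot$ together with, for all $\xi<\kappa$, the formulae
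\[\Diamond p_\xi,\qquad\Box(p_\xi\to q_n)\ \ (n\in A_\xi),\qquad\Box(p_\xi\to\neg q_n)\ \ (n\notin A_\xi).\]
This set is consistent, as it has a tree model of height $h$ with one leaf for each $\xi$. Suppose that it holds at a point $z<\Theta$, which must then have rank $h$.

By Corollary \ref{local}(ii), for each $\xi$ the countably many implications with antecedent $p_\xi$ hold on a single punctured neighborhood of $z$. So every neighborhood of $z$ contains, for each $\xi$, a point $w$ with $\{n:w\in\lb q_n\rb\}=A_\xi$. Hence every neighborhood of $z$ has at least $\kappa$ points.

On the other hand, let $u=\ell^2z$, so that $\ell^\lambda u=h$. From $z<e^2(\kappa+e^\lambda h)$ we get $u<\kappa+e^\lambda h$. We cannot have $u=\kappa+v$ with $0<v<e^\lambda h$, for then $\ell^\lambda u=\ell^\lambda v<h$. Also $u\neq\kappa$, by the choice of $h$. Thus $u<\kappa$.

Write $z=c+\omega^y$ and $y=c'+\omega^u$, and consider the neighborhood
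\[\{w\in(c,z]:c'<\ell w\leq y\}\]
of $z$. Each of its members is $c+v$ for some $v$ whose Cantor normal form has all its exponents in $(c',y]$. As $|\omega^u|<\kappa$, this neighborhood has fewer than $\kappa$ points, a contradiction.
\end{proof}

\subsection{Main result}

\begin{theorem}[Strong completeness]\label{main}
Let $\kappa$ be an infinite cardinal, and let $\lambda>0$ and $\Theta$ be ordinals. Consider the conditions
\begin{itemize}
\item[{\rm(C1)}] $\Theta>e^\lambda\omega$;
\item[{\rm(C2)}] $\kappa\leq\cont$;
\item[{\rm(C3)}] $\cf\lambda\leq\omega$ or $\Theta\geq\kappa^{e^\lambda\omega}$.
\end{itemize}
\begin{enumerate}[(i)]
\item If $\gl_\kappa$ is strongly complete for $\Theta_\lambda$, then {\rm(C1)--(C3)} hold.
\item Suppose that {\rm(C1)--(C3)} hold and that $\kappa$ is approximable, as is the case if $\kappa\leq\aleph_1$ or $\kappa<\mathfrak p$. Then $\gl_\kappa$ is strongly complete for $\X_{+\lambda}$, for every scattered space $\X$ of rank $\Theta$.
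\end{enumerate}
\end{theorem}

\begin{proof}
(i) The consistent set $\{\Diamond^n\top:n<\omega\}$ requires a point of infinite rank, so (C1) follows from Lemma \ref{hyper}(iv). The set $\Gamma_\kappa$ is satisfied at some point, which is tame by Corollary \ref{local}(iii). So (C2) follows from Lemmas \ref{descending} and \ref{chains}(i). Now Lemma \ref{size} gives (C3).

(ii) By Lemmas \ref{fincount}, \ref{finuncount} and \ref{infinite}, every maximal consistent subset of $\mathcal L_\kappa$ is satisfiable in $\Theta_\lambda$. Apply Lemma \ref{pullback}. The two special cases are Proposition \ref{small}.
\end{proof}

\begin{theorem}[Optimal number of variables]\label{optimal}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\gl_\kappa$ is strongly complete for $\X_{+\lambda}$, for every $\lambda>0$ and every scattered space $\X$ of rank greater than $e^\lambda\omega$;
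\item $\gl_\kappa$ is strongly complete for $(e^{\omega_1}\omega+1,\I_{\omega_1})$;
\item $\kappa\leq\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (ii) is an instance of (i). If (ii) holds, then (C3) and Lemma \ref{arith}(iii) give $\kappa\leq e^{\omega_1}\omega+1<\omega_2$, which is (iii).

Assume (iii). By Theorem \ref{main}(ii), we need only check that (C1) implies (C3). If $\cf\lambda>\omega$, then $\kappa\leq\lambda\leq e^\lambda1<e^\lambda\omega$. Since $e^\lambda\omega$ is an epsilon number, $\kappa^{e^\lambda\omega}=e^\lambda\omega$.
\end{proof}

For example, suppose that $\mathfrak p>\aleph_2$. Then $\gl_{\aleph_2}$ is strongly complete for $(\Theta,\I_{\omega_1})$ exactly when $\Theta\geq(\omega_2)^{e^{\omega_1}\omega}$. For the cardinals not covered by Proposition \ref{small}, both extremes can occur.

\begin{cor}\label{independence}
Assume {\rm GCH} and let $\theta$ be an uncountable regular cardinal. Each of the following holds in some ccc extension in which $\cont=\theta$.
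\begin{enumerate}[(i)]
\item For all $\kappa$, $\Theta$ and $\lambda>0$, $\gl_\kappa$ is strongly complete for $\Theta_\lambda$ if, and only if, {\rm(C1)--(C3)} hold. In particular, $\gl_\cont$ is strongly complete for $(\omega^\omega+1,\I_1)$.
\item For all $\kappa$, $\Theta$ and $\lambda>0$, $\gl_\kappa$ is strongly complete for $\Theta_\lambda$ if, and only if, $\Theta>e^\lambda\omega$ and $\kappa\leq\aleph_1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), combine Theorems \ref{forcing} and \ref{main}. For (ii), add $\theta$ Cohen reals. By Corollary \ref{local}(iii) and Lemmas \ref{descending} and \ref{chains}(ii), $\Gamma_{\aleph_2}$ is then not satisfiable in any $\Theta_\lambda$. The rest follows from Theorems \ref{main} and \ref{optimal}.
\end{proof}

The bound of \cite{GSZ} was also proved there for the refinements of the club topology, and it improves in the same way.

\begin{cor}
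Let $\X$ be a scattered space all of whose points are tame, such as an ordinal with the club topology. If $\kappa>\cont$ and $\lambda>0$, then $\gl_\kappa$ is not strongly complete for $\X_{+\lambda}$.
\end{cor}

\begin{proof}
Let $(\mathcal F_n)$ witness that $x$ is tame in $\X$, and let $(\mathcal G_n)$ witness that $\rho x$ is tame in $\I_\lambda$. The filters generated by $\{U\cap\rho^{-1}V:U\in\mathcal F_n,\ V\in\mathcal G_n\}$ witness that $x$ is tame in $\X_{+\lambda}$. Apply Lemmas \ref{descending} and \ref{chains}(i).
\end{proof}

\section{A single topology for all languages}\label{SecH}

To go beyond the continuum we need points that are not tame. The bouquets of \cite{She} and \cite{GSZ} suggest attaching a point to a large family of smaller models. We index these models by finite sets of formulae, using the finite sets that Cantor normal forms provide.

Let $E(y)$ be the set of \emph{infinite} exponents in the Cantor normal form of $y$. Put $n(\beta)=\omega$ if $\beta$ is a limit ordinal, and let $n(\beta)$ be the finite part of $\beta$ otherwise.

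\begin{defi}
The topology $\mathcal H$ on an ordinal is generated by $\I_1$ and the sets
\[B(x,F)=\{x\}\cup\{y\in(0,x):\ell y<n(\ell x)\text{ and }F\subseteq E(y)\},\]
where $\ell x>\omega$ and $F$ is a finite subset of $[\omega,\ell x)$.
\end{defi}

The nonzero $y$ with $\ell y<\omega$ fill the intervals $(\omega^\omega\cdot\gamma,\omega^\omega\cdot(\gamma+1))$, and $E$ is constant on each of them. Hence $B(x,F)\setminus\{x\}$ is $\I_1$-open. So $\mathcal H$ and $\I_1$ have the same neighborhoods at every $x$ with $\ell x\leq\omega$; in particular, they agree on $\omega^\omega+1$. At any other $x$, the sets $(\alpha,x]\cap B(x,F)$ form a base. Being finer than $\I_1$, the topology $\mathcal H$ is scattered and Hausdorff.

\begin{theorem}\label{single}
Let $\kappa$ be any infinite cardinal and let $\Theta>\kappa\cdot\omega^\omega$. Then $\gl_\kappa$ is strongly complete for $(\Theta,\mathcal H)$, and hence for $(X,\tau^{\mathcal H})$ whenever $(X,\tau)$ is scattered of rank $\Theta$.
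\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{pullback}. If $\kappa=\aleph_0$, the first follows from Theorem \ref{optimal}, applied to the open subspace $\omega^\omega+1$. So let $\kappa$ be uncountable. Let $\Gamma=\{\varphi_\xi:\omega\leq\xi<\kappa\}$ be maximal consistent, of characteristic $h$. We may assume $0<h\leq\omega$. Put $x=\omega^{\kappa+h}\leq\kappa\cdot\omega^\omega$, so that $n(\ell x)=h$.

For each $b<x$ of the form $\omega^\omega\cdot\gamma$, put
\[J_b=\{b+\delta:0<\delta<\omega^\omega,\ \ell\delta<h\},\qquad\Phi_b=\{\varphi_\xi:\xi\in E(b)\cap\kappa\}.\]
The sets $J_b$ are pairwise disjoint and open, and $\mathcal H$ agrees with $\I_1$ on them. The set $B(x,F)\setminus\{x\}$ is the union of those $J_b$ with $F\subseteq E(b)$.

We define a valuation on $J_b$. Choose a finite tree model $T$ of $\Phi_b$ of positive height $k+1$, with $k+1=h$ if $h$ is finite. By Lemma \ref{dmap} for $\lambda=1$, there is a $d$-map from $(b,b+\omega^k\cdot|T^-|]$ onto $T^-$. The intervals $(b+\omega^j,b+\omega^{j+1}]$ cut the rest of $J_b$ into open pieces of bounded rank. For each piece, there is a finite tree model $N$ of $\Phi_b$ whose height exceeds all ranks in the piece. Indeed, if $h$ is finite we take $N=T$, and otherwise $\Phi_b\cup\{\Diamond^m\top\}$ is consistent for all $m$. Lemma \ref{dmap} gives a $d$-map from the piece into $N^-$. Pull back all these valuations. Then $\psi$ holds throughout $J_b$ if $\Box\psi\in\Phi_b$, and somewhere in $J_b$ if $\Diamond\psi\in\Phi_b$. Outside the sets $J_b$, the valuation is arbitrary.

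If $\varphi_\xi=\Box\psi$, then $\psi$ holds on $B(x,\{\xi\})\setminus\{x\}$. Now suppose $\varphi_\xi=\Diamond\psi$, and consider a basic neighborhood $(\alpha,x]\cap B(x,F)$. Take an ordinal $\omega^\omega\cdot\gamma$ in $[\alpha,x)$, and let $b$ be its natural (Hessenberg) sum with the ordinals $\omega^\zeta$ for $\zeta\in F\cup\{\xi\}$. Then all exponents of $b$ are infinite, $\alpha\leq b<x$ and $F\cup\{\xi\}\subseteq E(b)$. So the neighborhood contains $J_b$, and $\psi$ holds somewhere in $J_b$. By Lemma \ref{root}, $\Gamma$ is satisfiable at $x$.
\end{proof}

\section{Concluding remarks}\label{SecEnd}

The theorem of Aguilera and Fern\'andez-Duque extends to $\aleph_1$ variables and no further. The failure at $\aleph_2$ is a theorem of $\zfc$, but its cause depends on the continuum. Under CH it is witnessed by $\Gamma_{\aleph_2}$, and otherwise by the set $\Delta$ of Lemma \ref{size}.

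For a fixed space satisfying (C1)--(C3) and a cardinal $\kappa\geq\max(\aleph_2,\mathfrak p)$, we have proved independence, but we have not found a combinatorial equivalent of strong completeness. Approximability is sufficient.

For the interval topology there is also a necessary condition: every Boolean algebra $B$ of size at most $\kappa$ must embed into $\wp(\omega)/{\rm fin}$. To see this, take $\Box\Box\bot$, the formulae $\Diamond p_b$ for nonzero $b\in B$, and all formulae $\Box(p_{a\wedge b}\leftrightarrow p_a\wedge p_b)$ and $\Box(p_{-a}\leftrightarrow\neg p_a)$. This set has a tree model whose leaves are the ultrafilters of $B$. In $\I_1$ it can hold only at a point $c+\omega$, and then $b\mapsto\{n:c+n\in\lb p_b\rb\}$ induces an embedding. A.~Dow and K.~P.~Hart \cite{DH} proved that the measure algebra has no such embedding under the Open Coloring Axiom. This axiom is consistent with $\mathfrak p=\cont=\aleph_2$, so ``$\kappa<\mathfrak p$'' cannot be replaced by ``$\kappa\leq\mathfrak p$'' in Theorem \ref{main}.

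\begin{question}
If $\gl_\kappa$ is strongly complete for $(\omega^\omega+1,\I_1)$, must $\kappa$ be approximable?
\end{question}

\end{document}
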